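\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

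\begin{document}

\begin{center}
{\LARGE\bf Algebraic dimension and algebraic reduction\\[2mm] of compact hypercomplex manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
The quaternions acting on a hypercomplex manifold $M$ induce a $2$-sphere of complex structures, which are assembled in the twistor space $\Tw(M)$. Abasheva and Verbitsky showed that on a hypercomplex nilmanifold all but countably many of them have algebraic dimension $0$. We extend this theorem to all compact hypercomplex manifolds in the following form: outside of a countable set, the algebraic reduction of an induced complex structure is rationally connected. Its dimension is $a(\Tw(M))-1$, and this is the minimum of the algebraic dimension over the sphere. In particular, if one induced complex structure has algebraic dimension $0$, then all but countably many do. For a hypercomplex solvmanifold we prove, with no assumption on the holonomy, that all but countably many induced complex structures have no divisors. We also prove the conjecture of Abasheva and Verbitsky on Albanese varieties of compact hypercomplex manifolds.
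\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Algebraic dimension in twistor families}

The meromorphic functions on a compact complex manifold $X$ form the function field of a projective variety. This variety, defined up to birational equivalence, is the {\bf algebraic reduction} of $X$, and its dimension $a(X)$ is the {\bf algebraic dimension}. In a K\"ahler family the algebraic dimension is smallest on a very general fiber. For non-K\"ahler families this can fail, as shown by Fujiki and Pontecorvo \cite{FP}.

We study the families which come from quaternionic geometry. A {\bf hypercomplex manifold} $M$ carries three integrable complex structures $I,J,K$ with $IJ=-JI=K$. Each point $L$ of the sphere
\[ S:=\{L\in\HH \mid L^2=-1\}\cong \C P^1 \]
gives a complex manifold $M_L$, and these are the fibers of a holomorphic map from the {\bf twistor space} $\Tw(M)$ to $S$. Throughout the paper $M$ is compact and connected, of real dimension $4n>0$. A property holds for {\bf general} $L$ if it holds outside of a countable subset of $S$.

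Fujiki \cite{Fu} proved that a general $M_L$ has no divisors when $M$ is hyperk\"ahler; in particular, $a(M_L)=0$. Soldatenkov and Verbitsky \cite{SV} obtained the same conclusion for HKT manifolds whose Obata connection has holonomy in $SL(n,\HH)$. For the twistor space itself, the equality $a(\Tw(M))=1$ is due to Verbitsky in the hyperk\"ahler case \cite{V1}, and to Pipitone Federico when one of the $M_L$ is K\"ahler \cite{PF}. Gorginyan \cite{Go} proved that $\Tw(M)$ is never Moishezon.

\subsection{Nilmanifolds, solvmanifolds and Hopf manifolds}

Let $G$ be a connected, simply connected Lie group with a left-invariant hypercomplex structure, and $\Gamma\subset G$ a cocompact lattice. The quotient $\Gamma\backslash G$ is a {\bf hypercomplex nilmanifold} if $G$ is nilpotent, and a {\bf hypercomplex solvmanifold} if $G$ is solvable. Our starting point is the following theorem of Abasheva and Verbitsky.

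\begin{theorem}[{\cite[Theorem 1.8]{AV}}]\label{AV}
If $M$ is a hypercomplex nilmanifold, then $a(M_L)=0$ for general $L$.
\end{theorem}

Their proof uses a result of Fino, Grantcharov and Verbitsky \cite{FGV}, by which the meromorphic functions on a complex nilmanifold come from its Albanese torus. They attach to any compact hypercomplex manifold a hypercomplex torus $\Alb_\HH(M)$, and show that for a nilmanifold it is the Albanese torus of a general $M_L$. They conjecture that the last statement is true for every $M$ \cite[Conjecture 3.7]{AV}.

The conclusion of Theorem \ref{AV} cannot hold for every $M$. For the Hopf manifold $(\HH^n\setminus 0)/(x\sim 2x)$, the algebraic reduction of each $M_L$ is $\C P^{2n-1}$. We show that this example is typical: the algebraic reduction of a general $M_L$ is always {\bf rationally connected}, that is, two general points of it lie on a rational curve. A point is regarded as rationally connected and not uniruled.

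\subsection{Algebraic reduction of a general twistor fiber: main results}

\begin{theorem}\label{main}
Let $M$ be any compact hypercomplex manifold. There is a countable set $R\subset S$ such that the following holds for all $L\in S\setminus R$.
\begin{description}
\item[(i)] The algebraic reduction of $M_L$ is rationally connected.
\item[(ii)] One has $a(M_L)=a(\Tw(M))-1$, and $a(M_L)\le a(M_{L'})$ for every $L'\in S$.
\item[(iii)] If $M_L$ contains a divisor, then $\Tw(M)$ contains a prime divisor which dominates $S$. In particular, every $M_{L'}$ then contains a divisor.
\end{description}
\end{theorem}

\begin{proof} See Subsection \ref{proof_main}. \end{proof}

\begin{corollary}\label{criterion}
For a compact hypercomplex manifold the following are equivalent:
\begin{description}
\item[(a)] $a(M_L)=0$ for general $L$;
\item[(b)] $a(M_L)=0$ for at least one $L$;
\item[(c)] $a(\Tw(M))=1$;
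\item[(d)] for uncountably many $L$, the algebraic reduction of $M_L$ is not uniruled.
\end{description}
\end{corollary}

\begin{proof}
Part (ii) of Theorem \ref{main} gives the equivalence of (a), (b) and (c). Clearly (a) implies (d). The converse follows from (i), because a rationally connected variety of positive dimension is uniruled.
\end{proof}

By \cite{FGV}, a complex nilmanifold has the same algebraic reduction as its Albanese torus, namely an abelian variety. Thus Theorem \ref{AV} is a special case of the implication (d)$\Rightarrow$(a). The set $R$ cannot always be chosen finite: for a hyperk\"ahler torus of real dimension $4$, the set of $L$ with $a(M_L)>0$ is countable and dense (\cite{Fu}; see also \cite[\S4]{FP}).

\begin{remark}
Corollary \ref{criterion} also applies to hypercomplex structures which are not assumed to be invariant. Suppose only that $M_I$ is biholomorphic to a complex nilmanifold whose Dolbeault cohomology is computed by invariant forms. (According to the preprint \cite{HST}, the last condition always holds.) By \cite{Ro}, all small deformations of $M_I$ are complex nilmanifolds. Hence (d) holds, and $a(M_L)=0$ for general $L$.
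\end{remark}

The second result strengthens Theorem \ref{AV} in two ways: the group need only be solvable, and all divisors are excluded. Hypercomplex solvmanifolds need not have holonomy in $SL(n,\HH)$, by an example of Andrada and Tolcachier \cite{AT}.

\begin{theorem}\label{solv}
Let $M$ be a hypercomplex solvmanifold. Then every prime divisor in $\Tw(M)$ is a fiber of the projection to $S$. For general $L$, the manifold $M_L$ contains no divisors, and $a(M_L)=0$.
\end{theorem}

\begin{proof} See Subsection \ref{proof_solv}. \end{proof}

The third result is \cite[Conjecture 3.7]{AV}.

\begin{theorem}\label{alb}
Let $M$ be a compact hypercomplex manifold. For general $L$, the map $M\to\Alb_\HH(M)$ is the Albanese map of $M_L$.
\end{theorem}

\begin{proof} See Section \ref{section_alb}. \end{proof}

The first half of \cite[Conjecture 1.6]{AV} predicts that (a) holds whenever the holonomy lies in $SL(n,\HH)$. We do not prove this conjecture. Corollary \ref{criterion} reduces it to finding a single induced complex structure of algebraic dimension $0$. Subvarieties of codimension greater than one are not considered here.

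\medskip

Let us describe the proofs. The main difficulty is that a family of divisors $D\subset M_L$ might exist only over an open subset of $S$, with volume tending to infinity at the boundary. We show that, for a suitable metric on $M$, the volume is a {\em pluriharmonic} function of the pair $(L,D)$. The reason is an identity valid for a complex $2$-form with no $(0,2)$-part with respect to $L$: the square of its integrated $L$-trace is the sum of the squares of its integrated $I$-, $J$- and $K$-traces. The latter expression does not involve $L$, so it varies holomorphically in holomorphic families. The minimum principle then shows that all components of the space of pairs $(L,D)$ are compact.

Next, we cut these components by the condition that $D$ passes through a given point of $M$. This produces compact curves in them which cover $S$, and it allows us to compare the meromorphic functions on a general $M_L$ with those on $\Tw(M)$. The algebraic reduction of a general $M_L$ turns out to be a fiber of the algebraic reduction $Y\to S$ of $\Tw(M)$. Twistor lines give sections of $Y\to S$ with ample normal bundle, and a theorem of Bogomolov and McQuillan yields rational connectedness.

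To prove Theorem \ref{solv}, we average a divisor of $\Tw(M)$ over $M$. Positivity of the resulting current is an inequality on the Lie algebra, involving an integrable function on $S$. For a solvable algebra and a divisor dominating $S$, this function would need a singularity of order $\operatorname{dist}^{-2}$, which is not integrable.

Several of the tools come from earlier work. The maximum principle for the volume on a cycle space was used by Verbitsky for curves \cite{V2}, and by Barlet for divisors on a fixed Gauduchon manifold \cite{Ba3}. The passage from properness of spaces of relative divisors to semicontinuity of the algebraic dimension appears in the work of Popovici \cite{Po} and Barlet \cite{Ba2}, who obtain properness from additional metric or cohomological hypotheses. Averaging was applied to meromorphic functions on nilmanifolds in \cite{FGV}.

\section{Preliminaries}

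\subsection{Twistor spaces}\label{twistor}

We write $Z:=\Tw(M)=M\times S$, with projections $p\colon Z\to M$ and $\pi\colon Z\to S$. The complex structure at $(x,L)$ is $L$ on $T_xM$ and the standard one on $T_LS$. The following facts are standard; see \cite{Ka}, \cite{V1}.

This complex structure is integrable, $\pi$ is holomorphic, and $\iota(x,L):=(x,-L)$ is antiholomorphic. The {\bf twistor lines} $\{x\}\times S$ are holomorphic sections of $\pi$ with normal bundle $\cO(1)^{\oplus 2n}$. For fixed $x$, the spaces $T^{0,1}_{x,L}\subset T_xM\otimes\C$ are pairwise complementary. They form a holomorphic subbundle $T^{0,1}_x$ of the trivial bundle on $S$, and the quotient is the normal bundle of the twistor line. Dually, there is an exact sequence
\[ 0\to\cO(-1)^{\oplus 2n}\to (T_x^*M\otimes\C)\otimes\cO_S\to (T^{0,1}_x)^*\to 0, \]
which gives
\begin{equation}\label{sections}
H^0\big(S,(T^{0,1}_x)^*\big)=T^*_xM\otimes\C.
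\end{equation}

For a holomorphic map $\tau\colon B\to S$ from a complex manifold, we put $Z_B:=Z\times_SB$. This is a complex manifold diffeomorphic to $M\times B$, with fiber $M_{\tau(b)}$ over $b$. Its projection to $M$ is again denoted by $p$.

\subsection{Hyper-Hermitian Gauduchon metrics}

Let $\nabla$ be the {\bf Obata connection}, the torsion-free connection preserving $I,J,K$. Let $g$ be a {\bf hyper-Hermitian metric}, that is, a metric Hermitian for all $L\in S$. Put $\omega_L:=g(L\cdot,\cdot)$, and denote the Riemannian volume form by $\vol$. For a complex $1$-form $\alpha$, a complex $2$-form $F$ and an orthonormal frame $e_1,\dots,e_{4n}$, define
\[
\delta\alpha:=\sum_j(\nabla_{e_j}\alpha)(e_j),\qquad
\Lambda_LF:=\frac12\sum_jF(e_j,Le_j).
\]
The operator $\Lambda_L$ is linear in $L$, and $(2n-1)!\,(\Lambda_LF)\vol=F\wedge\omega_L^{2n-1}$. The $(0,1)$-part of $\alpha$ on $M_L$ is $\frac12(\alpha+i\,\alpha\circ L)$.

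\begin{lemma}\label{identities}
Let $L\in S$.
\begin{description}
\item[(i)] For every $1$-form $\alpha$ one has $\Lambda_L\,d(\alpha\circ L)=-\delta\alpha$.
\item[(ii)] If a complex $2$-form $F$ has no $(0,2)$-part on $M_L$, then
\[
\Big(\int_M\Lambda_LF\,\vol\Big)^2=\sum_{Q\in\{I,J,K\}}\Big(\int_M\Lambda_QF\,\vol\Big)^2 .
\]
\end{description}
\end{lemma}

\begin{proof}
Since $\nabla$ is torsion-free and preserves $L$, we have
\[ d(\alpha\circ L)(e_j,Le_j)=-(\nabla_{e_j}\alpha)(e_j)-(\nabla_{Le_j}\alpha)(Le_j). \]
The frame $(Le_j)$ is orthonormal too, so summation gives (i).

The right-hand side of (ii) does not change when $(I,J,K)$ is rotated by an element of $SO(3)$. Hence we may assume $L=I$. Averaging the definition of $\Lambda_J+i\Lambda_K$ over the frames $(e_j)$ and $(Ie_j)$, we get
\[ 4(\Lambda_J+i\Lambda_K)F=\sum_jF(e_j+iIe_j,\;Je_j+iIJe_j). \]
Both arguments have type $(0,1)$, so the sum is zero. The terms with $J$ and $K$ in (ii) therefore cancel.
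\end{proof}

For a function $u$ one has $2i\partial\bar\partial u=-d(du\circ L)$ on $M_L$. By (i), the elliptic operator
\begin{equation}\label{laplace}
u\mapsto\Lambda_L(2i\partial\bar\partial u)=\delta du
\end{equation}
is independent of $L$. The Gauduchon condition $\partial\bar\partial\omega_L^{2n-1}=0$ on $M_L$ says that $\int_M\delta du\,\vol=0$ for all $u$, so it is independent of $L$ as well. By Gauduchon's theorem \cite{Ga}, it is achieved by a conformal change of $g$. From now on, $g$ is hyper-Hermitian and Gauduchon for all $L$.

For a holomorphic line bundle $\cE$ on $M_L$ with a Hermitian metric $h$ and Chern curvature $F_h$, the {\bf degree}
\[ \deg\cE:=\frac1{2\pi}\int_M\Lambda_L(iF_h)\,\vol \]
does not depend on $h$. By the Poincar\'e--Lelong formula, every effective divisor $D\subset M_L$ satisfies
\begin{equation}\label{degvol}
\deg\cO(D)=\frac1{(2n-1)!}\int_D\omega_L^{2n-1}=:\Vol(D).
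\end{equation}

\subsection{The space of divisors}

Let $\Div$ be the set of pairs $c=(L,D)$, where $D$ is a non-zero effective divisor on $M_L$. We write $L=\tau(c)$ and $D=D_c$, and denote the support of $D$ by $|D|$. The set $\Div$ is the relative Barlet space of non-zero $(2n-1)$-cycles of $\pi\colon Z\to S$. It is a reduced complex space, and $\tau\colon\Div\to S$ is holomorphic. We use three standard properties.

\begin{description}
\item[(D1)] The set $\{(c,z)\mid z\in|D_c|\}$ is closed and analytic in $\Div\times Z$ \cite{Ba1}.
\item[(D2)] For a holomorphic map $B\to\Div$ from a complex manifold, there is an effective divisor $\cD_B\subset Z_B$ whose restriction to the fiber over each $b$ is $D_b$. Its local equations are the Weierstrass polynomials given by the definition of an analytic family of cycles \cite{Ba1}.
\item[(D3)] The function $\Vol\colon\Div\to\R^{>0}$ is continuous, and the sets $\{\Vol\le v\}$ are compact. This is Bishop's compactness theorem (see \cite[\S1]{Li}), applied to the product metric on $Z$.
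\end{description}

By (D3), the space $\Div$ has at most countably many irreducible components.

\subsection{Algebraic reduction and rational connectedness}\label{algebraic}

We recall some facts from \cite[\S\S3, 5, 8]{Ue}. Let $X$ be a compact connected complex manifold. There are a smooth modification $\tilde X\to X$ and a holomorphic surjection $\tilde X\to Y$ onto a projective manifold which induces an isomorphism of the fields of meromorphic functions. Any such surjection has connected fibers. The algebraic dimension is preserved by finite surjective maps. The Iitaka dimension $\kappa(\cE)$ of a line bundle is the maximal dimension of the images of $X$ under the maps given by the sections of $\cE^m$, $m\ge1$. One has $\kappa(\cE)\le a(X)$. If $h^0(\cE^m)\ge\binom{m+d}{d}$ for all $m\ge1$, then $\kappa(\cE)\ge d$.

We also need the theorem of Bogomolov and McQuillan \cite{BM}, in the form proved by Kebekus, Sol\'a Conde and Toma.

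\begin{theorem}[{\cite[Theorem 1]{KST}}]\label{BMQ}
Let $Y$ be a complex projective manifold, $C\subset Y$ a complete curve, and $\mathcal F\subset TY$ a foliation which is regular along $C$. Suppose that $\mathcal F|_C$ is ample. Then the leaf through a general point of $C$ is algebraic, and its closure is rationally connected.
\end{theorem}

\section{Albanese varieties of a hypercomplex manifold}\label{section_alb}

We begin with Theorem \ref{alb}, which needs only Lemma \ref{identities}(i). Consider the spaces of real $1$-forms
\[
V_L:=\{\alpha\mid d\alpha=d(\alpha\circ L)=0\},\qquad V_\HH:=\bigcap_{L\in S}V_L .
\]
Taking real parts identifies the closed holomorphic $1$-forms on $M_L$ with $V_L$. Thus the {\bf Albanese torus} $\Alb(M_L)$ is the quotient of $V_L^*$ by the smallest closed subgroup which contains the image of $H_1(M,\Z)$ and has $L$-invariant identity component. The {\bf $\HH$-Albanese torus} $\Alb_\HH(M)$ is defined in the same way from $V_\HH^*$, using $\HH$-invariance \cite[Definition 3.2]{AV}. The maps from $M$ to these tori are given by integration from a base point.

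\begin{proof}[Proof of Theorem \ref{alb}]
By Lemma \ref{identities}(i), all $V_L$ lie in the single space
\[ V:=\{\alpha\mid d\alpha=0,\ \delta\alpha=0\}. \]
The map $V\to H^1(M,\R)$ is injective, by the maximum principle for the operator \eqref{laplace}. Call a subspace $W\subset V$ {\bf rational} if it is spanned by forms with rational periods. Equivalently, the image of $H_1(M,\Z)$ in $W^*$, which always spans $W^*$, is discrete. By injectivity, there are only countably many rational subspaces.

Let $W_L\subset V_L$ be the largest $L$-invariant rational subspace of $V$, and $W_\HH\subset V_\HH$ the largest $\HH$-invariant one. They exist because both properties are preserved under sums. If a closed subgroup of $V_L^*$ contains the image of $H_1(M,\Z)$, then its identity component is $W^\perp$ for a rational $W\subset V_L$. Conversely, for rational $W$, the sum of $W^\perp$ and that image is closed. The same applies to $V_\HH^*$. Therefore
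\[ \Alb(M_L)=W_L^*/H_1(M,\Z),\qquad \Alb_\HH(M)=W_\HH^*/H_1(M,\Z). \]

A subspace invariant under $L$ and under some $L'\ne\pm L$ is $\HH$-invariant (compare \cite[Lemma 3.3]{AV}). So a rational subspace which is not $\HH$-invariant equals $W_L$ for at most two values of $L$. Hence, for general $L$, the space $W_L$ is $\HH$-invariant, and then $W_L=W_\HH$.
\end{proof}

\section{Divisors in twistor fibers}

\subsection{The degree in holomorphic families}

The following normal form is the local step of the Ward correspondence for line bundles.

\begin{lemma}\label{normal}
Let $\cE$ be a holomorphic line bundle on $Z_B$. Assume either that $B$ is a disc, which we are free to shrink, or that $B=S$, $\tau$ is the identity, and $\cE$ has degree zero on the twistor lines. Then there are a smooth Hermitian line bundle $N$ on $M$ and a smooth isomorphism $\cE\cong p^*N$ with the following property. For any unitary connection $\nabla^0$ on $N$,
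\[ \bar\partial_\cE=(p^*\nabla^0)^{0,1}+\alpha, \]
where $\alpha$ vanishes on $TB$, and so is a family of $(0,1)$-forms $\alpha_b$ on $M_{\tau(b)}$. For each $x\in M$, the section $b\mapsto\alpha_b(x)$ of $\tau^*(T_x^{0,1})^*$ is holomorphic.
\end{lemma}

\begin{proof}
In both cases $c_1(\cE)$ is pulled back from $M$. So $\cE\cong p^*N$ as smooth bundles, and $\bar\partial_\cE=(p^*\nabla^0)^{0,1}+\alpha$ for a $(0,1)$-form $\alpha$ on $Z_B$. Solve $\bar\partial\psi=-\alpha$ on each curve $\{x\}\times B$, smoothly in $x$. On a smaller disc this is done by the Cauchy--Green operator, and on $S$ by the Green operator, since $H^1(S,\cO)=0$. Changing the isomorphism by $e^\psi$ replaces $\alpha$ with $\alpha+\bar\partial\psi$, which vanishes on $TB$.

Let $F^0$ be the curvature of $\nabla^0$. Since $\bar\partial_\cE^2=0$, the form $p^*F^0+d\alpha$ has no $(0,2)$-part. Let $\xi_b$ be a local $(0,1)$-vector field on $M_{\tau(b)}$ which depends holomorphically on $b$, so that $[\partial/\partial\bar b,\xi]=0$. Evaluating on $\partial/\partial\bar b$ and $\xi$ gives $\frac{\partial}{\partial\bar b}\,\alpha_b(\xi_b)=0$.
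\end{proof}

\begin{proposition}\label{harmonic}
Let $B$ be a complex manifold, $\tau\colon B\to S$ a holomorphic map, and $\cE$ a holomorphic line bundle on $Z_B$. Denote by $\cE_b$ its restriction to the fiber over $b$. Then the function $b\mapsto\deg\cE_b$ is pluriharmonic.
\end{proposition}

\begin{proof}
The function is smooth, so we may assume that $B$ is a small disc. Then Lemma \ref{normal} applies, and $\tau(B)$ misses some $L_\infty\in S$. Let $A_b$ be the complex $1$-form on $M$ which equals $\alpha_b$ on $T^{0,1}_{\tau(b)}M$ and vanishes on $T^{0,1}_{L_\infty}M$. It depends holomorphically on $b$, and so does
\[ F_b:=F^0+dA_b . \]
This is the curvature of $\nabla^0+A_b$, a connection compatible with the holomorphic structure of $\cE_b$. Hence $F_b$ has no $(0,2)$-part on $M_{\tau(b)}$. Put
\[ f(b):=\int_M\Lambda_{\tau(b)}F_b\,\vol . \]
By Lemma \ref{identities}(ii), the function $f^2$ is holomorphic. Since $f$ is continuous, it is holomorphic too.

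The Chern connection of $\cE_b$, for the metric of $N$, is $\nabla^0+\alpha_b-\bar\alpha_b$. Its curvature, multiplied by $i$, is $\Re(iF^0+2i\,d\alpha_b)$. With $L=\tau(b)$ we have $2\alpha_b=A_b+iA_b\circ L$, so Lemma \ref{identities}(i) gives
\[ 2i\,\Lambda_Ld\alpha_b=i\,\Lambda_LdA_b+\delta A_b . \]
Consequently,
\[ 2\pi\deg\cE_b=\Re\Big(if(b)+\int_M\delta A_b\,\vol\Big), \]
which is the real part of a holomorphic function.
\end{proof}

\subsection{Compactness and multisections}

\begin{theorem}\label{compact}
Every irreducible component of $\Div$ is compact.
\end{theorem}

\begin{proof}
Let $\cC$ be a component and $B\to\cC$ a resolution of singularities. By (D2), \eqref{degvol} and Proposition \ref{harmonic}, the volume is pluriharmonic on the connected manifold $B$. By (D3) it attains its minimum, so it is constant. Applying (D3) again, we see that $\cC$ is compact.
\end{proof}

A compact complex space fibered over a curve need not have a multisection. In our situation the twistor lines supply one.

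\begin{lemma}\label{multisection}
Let $T\subset\Div$ be a compact irreducible analytic subset with $\tau(T)=S$. Then $T$ contains a compact irreducible curve which maps onto $S$.
\end{lemma}

\begin{proof}
We use induction on $\dim T$, and may assume $\dim T\ge2$. Then every fiber $T_L$ of $\tau|_T$ has positive dimension, so it is uncountable. By (D1) and Remmert's theorem, the union of the supports $|D_c|$, $c\in T_L$, is a closed analytic subset of $M_L$. A proper analytic subset supports only countably many divisors. So this union is all of $M_L$.

Choose $c_0\in T$ and a point $x\in M\setminus|D_{c_0}|$. Put
\[ T':=\{c\in T\mid x\in|D_c|\}. \]
The map $c\mapsto(x,\tau(c))\in Z$ is holomorphic, so $T'$ is closed and analytic by (D1). It does not contain $c_0$, and it meets every $T_L$. Apply the induction hypothesis to an irreducible component of $T'$ which maps onto $S$.
\end{proof}

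\subsection{Rational connectedness: the proof}\label{proof_main}

We now prove Theorem \ref{main}. In Steps 1 and 2 we deform a divisor on a general fiber over the whole sphere without losing sections. Step 3 bounds the algebraic dimension of a general fiber. In Step 4 we identify its algebraic reduction, and in Step 5 we show that it is rationally connected.

\medskip

\noindent{\bf Step 1: the exceptional set.}
For an irreducible component $\cC$ of $\Div$ and integers $m,h\ge1$, put
\[ \cC_{m,h}:=\{(L,D)\in\cC\mid h^0(M_L,\cO(mD))\ge h\}. \]
Its preimage in a resolution of $\cC$ is closed and analytic, by (D2) and Grauert's semicontinuity theorem. By Theorem \ref{compact} and Remmert's theorem, $\cC_{m,h}$ is a compact analytic set.

Let $\mathcal T$ be the collection of the irreducible components of all finite intersections of the sets $\cC_{m,h}$. It is countable. For $T\in\mathcal T$, the image $\tau(T)$ is either a point or $S$. Let $R_0\subset S$ be the countable set of points which occur in this way.

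\medskip

\noindent{\bf Step 2: deforming a divisor.}
Let $L\notin R_0$, and let $D$ be a non-zero effective divisor on $M_L$. Put $h_m:=h^0(M_L,\cO(mD))$ and choose a component $\cC$ containing $(L,D)$. Descending chains of closed analytic subsets of a compact space stabilize, so $\bigcap_m\cC_{m,h_m}$ is a finite intersection. Let $T\in\mathcal T$ be a component of it containing $(L,D)$. Since $L\notin R_0$, we have $\tau(T)=S$.

Let $B$ be the normalization of a curve in $T$ given by Lemma \ref{multisection}. It is a smooth projective curve, and the map $Z_B\to Z$ is finite and surjective. The divisor $\cD_B$ from (D2) defines a line bundle $\cE:=\cO(\cD_B)$ with
\begin{equation}\label{growth}
h^0(M_{\tau(b)},\cE_b^m)\ge h_m\qquad\text{for all } b\in B,\ m\ge1.
\end{equation}
Some component of $\cD_B$ dominates $B$, and its image in $Z$ is a prime divisor dominating $S$. This divisor meets every fiber of $\pi$ and contains none of them. We have proved (iii).

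\medskip

\noindent{\bf Step 3: two inequalities.}
Let $L\notin R_0$ and $d:=a(M_L)$. We claim that
\begin{equation}\label{ineq}
a(M_{L'})\ge d\quad\text{for all }L'\in S,\qquad\text{and}\qquad a(Z)\ge d+1.
\end{equation}
This is clear if $d=0$. Otherwise choose $d$ algebraically independent meromorphic functions on $M_L$, and let $D$ be the sum of their polar divisors. Monomials in these functions show that $h_m\ge\binom{m+d}d$. By \eqref{growth}, we have $\kappa(\cE_b)\ge d$ for all $b\in B$. This gives the first inequality.

Let $q\colon Z_B\to B$ be the projection. By Grauert's theorem, for each $m$ the fiber of the coherent sheaf $q_*\cE^m$ at $b$ equals $H^0(\cE_b^m)$ for all but finitely many $b$. Fix $b$ for which this holds for every $m$. Since $\kappa(\cE_b)\ge d$, there are $m$ and sections $s_0,\dots,s_d$ of $\cE_b^m$ such that the differentials of $s_1/s_0,\dots,s_d/s_0$ are generically independent.

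For a sufficiently ample line bundle $H$ on $B$, the sheaf $q_*\cE^m\otimes H$ is globally generated. So the $s_j$ extend to sections of $\cE^m\otimes q^*H$, and their ratios extend to meromorphic functions on $Z_B$. Add to these a rational function on $B$ which is a local coordinate at $b$. We obtain $d+1$ meromorphic functions with generically independent differentials. Hence $a(Z)=a(Z_B)\ge d+1$.

\medskip

\noindent{\bf Step 4: the algebraic reduction of a general fiber.}
Choose a smooth modification $\mu\colon\tilde Z\to Z$ and an algebraic reduction $\varphi\colon\tilde Z\to Y$ as in Subsection \ref{algebraic}. The map $\pi$ is a meromorphic function on $Z$. After modifying $Y$ and $\tilde Z$, we may therefore assume that $\pi\circ\mu=\rho\circ\varphi$ for a morphism $\rho\colon Y\to S$. The map $\mu$ has connected fibers, and it is an isomorphism over the complement of an analytic subset $W\subset Z$ of codimension at least $2$.

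Let $R_1$ be the finite set of critical values of $\pi\circ\mu$ and of $\rho$. For $L\notin R_1$, the fibers $\tilde M_L\subset\tilde Z$ and $Y_L\subset Y$ are smooth and connected. Since $M_L\not\subset W$, the map $\tilde M_L\to M_L$ is a modification. The map $\varphi_L\colon\tilde M_L\to Y_L$ is surjective with connected fibers, so
\[ a(M_L)\ge\dim Y_L=a(Z)-1 . \]
Together with \eqref{ineq}, this proves (ii) for $L\notin R_0\cup R_1$.

For such $L$, every meromorphic function $u$ on $\tilde M_L$ is algebraic over $\C(Y_L)$. So $u$ takes finitely many values on a general fiber of $\varphi_L$. This fiber is smooth and connected, hence $u$ is constant on it. The image of the graph of $u$ in $Y_L\times\C P^1$ is then a subvariety mapping birationally onto $Y_L$, so $u\in\C(Y_L)$. Thus $Y_L$ is the algebraic reduction of $M_L$.

\medskip

\noindent{\bf Step 5: a section with ample normal bundle.}
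We may assume $\dim Y\ge2$. The bundle $\cO(1)^{\oplus2n}$ is globally generated and rigid, and its first cohomology vanishes. By Kodaira's deformation theorem, a twistor line therefore belongs to a family $e\colon U\times S\to Z$ of holomorphic sections of $\pi$, parametrized by a ball $U$, such that $e$ is a submersion and all these sections have normal bundle $\cO(1)^{\oplus 2n}$.

The set $e^{-1}(W)$ has codimension at least $2$, so its projection is a proper analytic subset of $U$. Also, $\varphi\circ\mu^{-1}$ is a submersion on a dense open subset of $Z\setminus W$. Hence some section $s=e(u,\cdot)$ avoids $W$ and passes through a point where $\varphi\circ\mu^{-1}$ is a submersion.

The map $\sigma:=\varphi\circ\mu^{-1}\circ s$ is a section of $\rho$. In particular, $\rho$ is a submersion along $\sigma(S)$, so the foliation by its fibers is regular there. The differential of $\varphi\circ\mu^{-1}$ gives a generically surjective map
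\[ \cO(1)^{\oplus2n}\cong s^*T_{Z/S}\longrightarrow\sigma^*T_{Y/S}\cong\bigoplus_j\cO(k_j). \]
Thus all $k_j\ge1$. By Theorem \ref{BMQ}, the fiber $Y_L$ is rationally connected for all $L$ outside of a countable set $R_2$. This proves (i), with $R:=R_0\cup R_1\cup R_2$. \qed

\section{Divisors in hypercomplex solvmanifolds}

\subsection{Divisors on the twistor space and positive currents}

For a real $1$-form $\theta$ on $M$, let $\beta_\theta$ be the $1$-form on $Z$ which at $(x,L)$ equals $\theta\circ L$ on $T_xM$ and vanishes on $T_LS$. The next lemma holds for any compact hypercomplex manifold.

\begin{lemma}\label{current}
Let $\cD$ be an effective divisor on $Z$. There are a smooth real $1$-form $\theta$ on $M$, a smooth real $2$-form $\eta$ on $S$ and a real function $u\in L^1(Z)$ such that
\begin{equation}\label{PL}
[\cD]+[\iota\cD]=-d\beta_\theta+\pi^*\eta+i\partial\bar\partial u .
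\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be the degree of $\cO(\cD)$ on the twistor lines. Apply Lemma \ref{normal} to $\cE:=\cO(\cD)\otimes\pi^*\cO(-k)$. By \eqref{sections}, there is a single smooth complex $1$-form $\theta+i\theta'$ on $M$ whose $(0,1)$-part on each $M_L$ is $\alpha_L$. Replacing $\nabla^0$ with the unitary connection $\nabla^0+i\theta'$, we may assume $\theta'=0$. The Chern connection of $\cE$ is then
\[ p^*\nabla^0+\alpha-\bar\alpha=p^*\nabla^0+i\beta_\theta . \]
The Poincar\'e--Lelong formula gives
\[ 2\pi[\cD]=p^*(iF^0)-d\beta_\theta+\pi^*\eta_0+i\partial\bar\partial u_0 \]
for a smooth form $\eta_0$ on $S$ and a function $u_0\in L^1(Z)$.

Regard currents as forms with distribution coefficients, and apply $-\iota^*$. As $\iota$ is antiholomorphic, this sends $i\partial\bar\partial v$ to $i\partial\bar\partial(v\circ\iota)$ for any locally defined integrable function $v$. In particular, it sends $[\cD]$ to $[\iota\cD]$. It changes the sign of $p^*(iF^0)$, and it preserves $d\beta_\theta$ because $\iota^*\beta_\theta=-\beta_\theta$. Add the two identities and divide by $2\pi$.
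\end{proof}

\subsection{Solvmanifolds: the proof}\label{proof_solv}

We prove Theorem \ref{solv}. Let $M=\Gamma\backslash G$, and let $\g$ be the Lie algebra of $G$. By Theorem \ref{main}(iii), it is enough to show that no prime divisor $\cD\subset Z$ dominates $S$. Suppose that one does, and take $\theta,\eta,u$ from Lemma \ref{current}.

\medskip

\noindent{\bf Step 1: averaging.}
The left-invariant vector fields identify $TM$ with $M\times\g$, and $TZ$ with the pullback of the bundle $\g\oplus TS$ on $S$. The group $G$ is unimodular, because it has a lattice. So $M$ carries a smooth probability measure preserved by the flows of these fields. For a form or a current $T$ on $Z$, let $\Av T$ be obtained by integrating the coefficients of $T$ over $M$.

The derivative of a function along a left-invariant field has integral zero, so $\Av$ commutes with $d$. In our trivialization the complex structure of $Z$ does not depend on the point of $M$. Hence $\Av$ preserves Hodge types and positivity. Applying it to \eqref{PL}, we obtain a positive $(1,1)$-current
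\[ \Theta:=\Av([\cD]+[\iota\cD])=-d\beta_\lambda+\pi^*\nu , \]
where $\lambda:=\Av\theta\in\g^*$, and $\nu:=\eta+i\partial\bar\partial\Av u$ is a current on $S$.

\medskip

\noindent{\bf Step 2: an inequality on $\g$.}
Identify $T_LS$ with $L^\perp\subset\Im\HH$, and let $dA$ be the area form of $S$. For $X,X'\in\g$ and $Q\in T_LS$ we have
\[ -d\beta_\lambda(X,X')=\lambda(L[X,X']),\qquad -d\beta_\lambda(X,Q)=\lambda(QX), \]
and $d\beta_\lambda$ vanishes on $\Lambda^2T_LS$. Since $\Theta$ is positive, $\nu$ is a positive measure, and for each $X\in\g$ the smooth function
\[ q_X(L):=\lambda(L[X,LX]) \]
is non-negative on $S$.

Let $w\,dA$ be the absolutely continuous part of $\nu$, so that $w\in L^1(S)$. The absolutely continuous part of a positive current is positive. So the $(1,1)$-form $-d\beta_\lambda+w\,dA$ on $\g\oplus T_LS$ is semipositive for almost all $L$. For such $L$, the Cauchy--Schwarz inequality gives $\lambda(QX)^2\le w(L)q_X(L)$ for every unit vector $Q\perp L$. Define $P_X\in\Im\HH$ by $\lambda(QX)=\langle P_X,Q\rangle$ for all $Q\in\Im\HH$. Maximizing over the unit vectors $Q\perp L$, we obtain
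\begin{equation}\label{CS}
|P_X|^2-\langle P_X,L\rangle^2\le w(L)\,q_X(L)\qquad\text{for almost all }L\in S.
\end{equation}

\medskip

\noindent{\bf Step 3: $\lambda=0$.}
By Lie's theorem, the real solvable algebra $\g$ has a chain of ideals
\[ 0=\g_0\subset\g_1\subset\dots\subset\g_r=\g,\qquad\dim\g_{j+1}/\g_j\le2 . \]
We show by induction on $j$ that the linear map $X\mapsto P_X$ vanishes on $\g_j$.

Suppose that it vanishes on $\g_j$. Then the vectors $P_X$, $X\in\g_{j+1}$, span a space of dimension at most $2$. So all of them are orthogonal to some $L_0\in S$. Fix $X\in\g_{j+1}$. Since $\g_{j+1}$ is an ideal,
\[ q_X(L_0)=\langle P_{[X,L_0X]},L_0\rangle=0 . \]
The function $q_X$ is smooth and non-negative, hence $q_X(L)\le C|L-L_0|^2$ for some $C>0$. If $P_X\ne0$, the left-hand side of \eqref{CS} is at least $|P_X|^2/2$ near $L_0$. Therefore
\[ w(L)\ge\frac{|P_X|^2}{2C\,|L-L_0|^2} \]
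almost everywhere near $L_0$. This contradicts the integrability of $w$ on the surface $S$. So $P_X=0$, and the induction is complete. In particular, $\lambda(IX)=0$ for all $X\in\g$, that is, $\lambda=0$.

\medskip

\noindent{\bf Step 4: conclusion.}
We have shown that $\Theta=\pi^*\nu$. Let $\omega'_L$ be the Hermitian forms of a left-invariant hyper-Hermitian metric, and consider the form $\Psi:=(\omega'_L)^{2n-1}\wedge\pi^*dA$ on $Z$. Its coefficients are constant along $M$, so
\[ \int_\cD\Psi+\int_{\iota\cD}\Psi=\int_Z\Theta\wedge\Psi=0 . \]
Both integrals on the left are positive by Fubini's theorem, because $\cD$ and $\iota\cD$ dominate $S$. This contradiction proves Theorem \ref{solv}. \qed

\begin{remark}
Solvability is used only through the bound $\dim\g_{j+1}/\g_j\le2$, and this bound cannot be raised to $3$. The Lie algebra of $\HH^*$ has the chain of ideals $0\subset\mathfrak{su}(2)\subset\HH$, and every induced complex structure on the Hopf surface $\HH^*/(x\sim2x)$ has algebraic dimension $1$.
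\end{remark}

\end{document}
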